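\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\Ao}{\ensuremath{\mathbb{A}^1}}
\newcommand{\Gm}{\ensuremath{\mathbb{G}_m}}
\newcommand{\sms}{\ensuremath{\operatorname{Sm}_S}}
\newcommand{\haut}{\operatorname{hAut}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Path}{\operatorname{Path}}
\newcommand{\Eq}{\operatorname{Eq}}
\newcommand{\inthom}{\mathbf{Hom}}

\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Motivic Spaces as Classifying Spaces of Fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the realization problem for classifying spaces in unstable
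$\Ao$-homotopy theory over infinite fields: every $\Ao$-connected
motivic space is the classifying space of the monoid of homotopy
self-equivalences of a motivic space. More generally, every motivic
space is the base of a universal fibration whose total space is an
$\Ao$-invariant sheaf of sets.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper determines which motivic spaces occur as classifying spaces
of fibrations. The question has a long history in topology, and we
begin there.

Fibrations with fibre $F$ are classified by the space $B\haut(F)$,
where $\haut(F)$ is the monoid of homotopy self-equivalences of $F$,
cf.\ \cite{stasheff,may}. The realization problem asks for the range
of the construction $F\mapsto B\haut(F)$. On fundamental groups this is
a problem of Kahn \cite{kahn}. Matumoto \cite{matumoto} showed that
every group is an outer automorphism group, which gives aspherical
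solutions, and Costoya and Viruel \cite{cv} realized every finite group
by a simply connected rational space. For work on the corresponding
question about whole rational homotopy types, which goes back to
Schlessinger, see \cite{ls}.

Wendt \cite{wendt} extended the classification theorem to simplicial
sheaves, with the $\Ao$-homotopy theory of Morel and Voevodsky
\cite{mv} as the intended application. If $F$ is a motivic space, i.e.\
an $\Ao$-local simplicial sheaf, then $B\haut(F)$ classifies Nisnevich
locally trivial morphisms with fibre $F$. To make this a classification
by $\Ao$-homotopy classes, one needs $B\haut(F)$ to be $\Ao$-local as
well; this condition is studied in \cite{wendt:local}. We ask which
$\Ao$-local classifying spaces exist. They are pointed and connected,
and it turns out that there is no other restriction.

The aspherical methods of topology do not apply here. They rest on free
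products and amalgams, and already the classifying space $\Sigma\Gm$ of
the free sheaf of groups on the pointed sheaf $\Gm$ is not $\Ao$-local.
After $\Ao$-localizing such an object one has no control over its
self-equivalences. Two features of algebraic geometry allow us to avoid
localization altogether. First, \emph{there is an interval which is
rigid and acyclic at the same time}. From the Steinberg relation we
obtain an $\Ao$-invariant sheaf of sets $J$, with two disjoint points,
whose suspension is $\Ao$-contractible. Simplices built from $J$ give a
resolution of any motivic space by an $\Ao$-invariant sheaf of sets.
Second, \emph{a section of such a sheaf can be recognized by counting
the copies of $\Gm$ through it}. Attaching suitable numbers of copies of
$J$ therefore removes all unwanted symmetries of the fibres.

Following Voevodsky, a morphism $Q\to B$ is called univalent, or
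\emph{universal}, if paths in $B$ are the same thing as equivalences
between fibres, cf.\ Definition~\ref{def:universal}. Our result is the
following.

\begin{mainthm}\label{thm:main}
Let $k$ be an infinite field, let $S$ be an integral normal Noetherian
$k$-scheme of finite dimension, and let $B$ be a motivic space over
$S$.
\begin{enumerate}[(i)]
\item There is a universal morphism $p:Q\to B$ in which $Q$ is an
$\Ao$-invariant Nisnevich sheaf of sets.
\item Assume that $B$ is pointed and $\Ao$-connected. Then the homotopy
fibre $F$ of $p$ is a motivic space with $\Ao$-contractible suspension,
and
\[
B\simeq B\haut(F).
\]
Consequently, for every simplicial sheaf $X$, the set $[X,B]_{\Ao}$ is
in natural bijection with the set of equivalence classes of locally
trivial morphisms over $X$ with fibre $F$.
\end{enumerate}
\end{mainthm}

The proof is completed in Section~\ref{sec:proof}. Part (i) says that
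every motivic space is a fine moduli space for a family of motivic
homotopy types. By part (ii), projective spaces are classifying spaces
of fibrations, and Chow groups are sets of equivalence classes of
fibrations with a fixed fibre; see Section~\ref{sec:examples}.

The closest earlier work that we know is that of Gepner and Kock
\cite{gk}. They develop univalence in locally cartesian closed
$\infty$-categories and give some examples of univalent families of
motivic spaces. Since motivic spaces do not form an $\infty$-topos,
general theory does not provide such families. We are not aware of an
earlier realization theorem in the motivic setting. Several ideas in
the proof are borrowed. Replacing simplices by acyclic objects is the
method of Kan and Thurston \cite{kt} and of hyperbolization \cite{dj}.
Removing symmetries by attaching distinguishable pieces goes back to
Frucht \cite{frucht} and de Groot \cite{degroot}. The view of acyclic
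maps as epimorphisms is discussed in \cite{raptis}. The unstable
Steinberg relation is due to Hoyois \cite{hoyois}, following Hu and
Kriz \cite{hk} and Druzhinin \cite{druzhinin}.

We should say what the theorem does not give. The fibre $F$ is large:
it is not of finite type, and it is not $\Ao$-connected. We do not know
whether a connected fibre can always be found. Finite base fields are
not treated.

\emph{Structure of the Paper:}
Section~\ref{sec:universal} gives a criterion for a morphism to be
universal. Section~\ref{sec:cells} introduces a class of
$\Ao$-invariant sheaves which is closed under glueing, and constructs
the interval $J$. The resolution is built in Section~\ref{sec:one}, and
its symmetries are removed in Section~\ref{sec:two}.

\section{Universal Morphisms and Acyclic Morphisms}
\label{sec:universal}

\subsection{Conventions}

Fix $k$ and $S$ as in Theorem~\ref{thm:main}. Let $\sms$ be the
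category of smooth separated $S$-schemes of finite type, with the
Nisnevich topology. As $S$ is normal, every connected object of $\sms$
is integral. We work in the homotopy theory of simplicial sheaves on
$\sms$. Mapping spaces $\Map$, internal mapping objects $\inthom$ and
fibre products are always derived, and $\pi_0$ denotes the Nisnevich
sheaf of connected components. We use that homotopy colimits of
simplicial sheaves are stable under base change. This is part of
homotopy distributivity, cf.\ \cite[Theorem 1.4]{rezk}.

A \emph{motivic space} is a simplicial sheaf $B$ such that
$\Map(V,B)\to\Map(V\times\Ao,B)$ is a weak equivalence for all
$V\in\sms$. It is \emph{$\Ao$-connected} if $\pi_0B=\ast$. Motivic
spaces are closed under homotopy limits and under $\inthom(W,-)$ for
any simplicial sheaf $W$. A sheaf of sets is a motivic space exactly
when it is $\Ao$-invariant.

A map of simplicial sets is a \emph{homotopy monomorphism} if it is a
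weak equivalence onto a union of components. Equivalently, its diagonal
is a weak equivalence. Such maps induce weak equivalences on path
spaces, and they are closed under composition and homotopy limits.

\subsection{Universal Morphisms}

Let $p:Q\to B$ be a morphism of simplicial sheaves. For $U\in\sms$ and
$b:U\to B$ we put $Q_b=Q\times_BU$. Given a second morphism
$b':U\to B$, let $\Path(b,b')$ be the space of paths from $b$ to $b'$
in $\Map(U,B)$, and let $\Eq_U(Q_b,Q_{b'})$ be the space of
equivalences over $U$. Pulling back $p$ along a path gives the
\emph{transport map}
\[
\Path(b,b')\longrightarrow \Eq_U(Q_b,Q_{b'}).
\]

\begin{definition}\label{def:universal}
The morphism $p$ is \emph{universal} if the transport map is a weak
equivalence for all $U$, $b$ and $b'$.
\end{definition}

Recall that $\haut(F)$ is the simplicial sheaf of monoids whose
sections over $U$ are $\Eq_U(F\times U,F\times U)$.

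\begin{lemma}\label{lem:connected}
Let $p:Q\to B$ be universal, where $B$ is pointed and $\pi_0B=\ast$.
If $F$ is the homotopy fibre of $p$, then $B\simeq B\haut(F)$.
\end{lemma}

\begin{proof}
Every section of $B$ is locally homotopic to the base point, so $p$ is
locally trivial with fibre $F$. It is therefore classified by a pointed
morphism $B\to B\haut(F)$. The induced morphism $\Omega B\to\haut(F)$
is given on sections over $U$ by the transport map, so it is a weak
equivalence. Since both $B$ and $B\haut(F)$ are connected, the claim
follows.
\end{proof}

\subsection{Acyclic Morphisms}

\begin{definition}
A morphism $Y'\to Y$ of simplicial sheaves is \emph{acyclic} if for
every morphism $W\to Y$ and every motivic space $B$ the map
\[
\Map(W,B)\longrightarrow\Map(W\times_YY',B)
\]
is a homotopy monomorphism.
\end{definition}

\begin{lemma}\label{lem:acyclic}
\begin{enumerate}[(i)]
\item Acyclic morphisms are closed under composition and base change.
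\item If $Y'_i\to Y_i$ is a morphism of diagrams which is objectwise
acyclic, then the induced morphism $Y'\to Y$ of homotopy colimits is
acyclic.
\item A morphism $K\to\ast$ is acyclic if and only if the unreduced
suspension $\ast\cup^h_K\ast$ is $\Ao$-contractible.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is immediate. For (ii), let $W\to Y$ be given and put
$W_i=W\times_YY_i$. By homotopy distributivity, $W$ is the homotopy
colimit of the $W_i$, and $W\times_YY'$ is the homotopy colimit of the
$W_i\times_{Y_i}Y_i'$. The map in question is thus a homotopy limit of
homotopy monomorphisms.

For (iii), we may replace $B$ by $\inthom(W,B)$, so that only $W=\ast$
has to be considered. The diagonal of $\Map(\ast,B)\to\Map(K,B)$ is the
map $\Map(\ast,B)\to\Map(\ast\cup^h_K\ast,B)$. It is a weak equivalence
for all motivic spaces $B$ exactly when $\ast\cup^h_K\ast$ is
$\Ao$-contractible.
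\end{proof}

The following criterion divides the proof of Theorem~\ref{thm:main}
into two steps. If $Q$ is a sheaf of sets, the projection $Q_b\to Q$
factors through a morphism $\pi_0Q_b\to Q$, which we denote by $q$ for
every $b$.

\begin{proposition}\label{prop:criterion}
Let $B$ be a motivic space, $Q$ a sheaf of sets and $p:Q\to B$ an
acyclic morphism. Assume that for all $b,b':U\to B$, every isomorphism
of sheaves $\alpha:\pi_0Q_b\to\pi_0Q_{b'}$ satisfies $q\alpha=q$. Then
$p$ is universal.
\end{proposition}

\begin{proof}
As $Q$ is a sheaf of sets, $\Map_{Q\times U}(Q_b,Q_{b'})$ is a union of
components of $\Map_U(Q_b,Q_{b'})$. By assumption it contains
$\Eq_U(Q_b,Q_{b'})$, which is also a union of components. So it is
enough to show that the composite
\[
\Path(b,b')\longrightarrow\Eq_U(Q_b,Q_{b'})\subseteq
\Map_{Q\times U}(Q_b,Q_{b'})
\]
is a weak equivalence.

By the universal property of $Q_{b'}$, a morphism $Q_b\to Q_{b'}$ over
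$Q\times U$ is a homotopy between the two composites
\[
Q_b\to Q\xrightarrow{\ p\ }B\qquad\text{and}\qquad
Q_b\to U\xrightarrow{\ b'\ }B.
\]
The first of these comes with a homotopy to the composite of $Q_b\to U$
and $b$. Hence $\Map_{Q\times U}(Q_b,Q_{b'})$ is the space of paths
between the images of $b$ and $b'$ in $\Map(Q_b,B)$, and the transport
map is induced by $\Map(U,B)\to\Map(Q_b,B)$. This is a homotopy
monomorphism because $p$ is acyclic.
\end{proof}

\section{Preliminaries on Cell Complexes}
\label{sec:cells}

Colimits of $\Ao$-invariant sheaves need not be $\Ao$-invariant. In
this section we describe a class of sheaves for which the glueing
constructions used later preserve $\Ao$-invariance.

\subsection{Hyperbolic Schemes}

\begin{definition}
A connected scheme $X\in\sms$ is \emph{hyperbolic} if for some
$r\geq0$ there is an immersion of $S$-schemes
\[
(\varphi_1,\dots,\varphi_r):X\longrightarrow
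(\Ao_S\setminus\{0,1\})^r.
\]
We fix such \emph{coordinates} $\varphi_i$ on each hyperbolic scheme.
\end{definition}

\begin{lemma}\label{lem:hyperbolic}
\begin{enumerate}[(i)]
\item Every scheme in $\sms$ has an open covering by hyperbolic
schemes.
\item Let $X$ be hyperbolic and let $V\in\sms$ be connected. Every
morphism $V\times\Gm^n\to X$, and every morphism
$V\times\Ao\to X\times\Gm^n$, factors through the projection to $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A point $v$ has a neighbourhood with an immersion
$(t_1,\dots,t_r)$ into $\mathbb{A}^r_S$. Since $k$ is infinite, there
are $d_i\in k$ such that $\varphi_i=t_i-d_i$ takes a value different
from $0$ and $1$ at $v$. Now shrink the neighbourhood.

(ii) As $V$ is integral, units on $V\times\Ao$ come from $V$, and a
unit on $V\times\Gm^n$ is the product of a unit on $V$ and a monomial.
If $\varphi$ and $\varphi-1$ are both units on $V\times\Gm^n$, the
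monomial must be trivial. Both assertions follow by applying this to
the coordinates.
\end{proof}

We will also use the following density statement. If $A\subseteq
\Gm^n(k)$ is Zariski dense and $V$ is connected, then the union of the
subschemes $V\times\{\tau\}$, $\tau\in A$, is dense in $V\times\Gm^n$.
Indeed, a Laurent polynomial over a $k$-algebra which vanishes on $A$
is zero, as one sees by expanding its coefficients in a $k$-basis.

\subsection{Cell Complexes}

\begin{definition}\label{def:cell}
A \emph{cell} is a triple $e=(X_e,n_e,Z_e)$, where $X_e$ is hyperbolic,
$n_e\geq0$, and $Z_e$ is a proper closed subset of
$\mathbb{G}_{m,k}^{n_e}$. For connected $V\in\sms$, a morphism
$(\xi,\tau):V\to X_e\times\Gm^{n_e}$ is \emph{interior} if
$\tau(V)\not\subseteq Z_e$.

A \emph{cell complex} is a presheaf of sets $Q$ on $\sms$, taking
finite disjoint unions to products, together with a family of cells $e$
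and morphisms
\[
\chi_e:X_e\times\Gm^{n_e}\longrightarrow Q
\]
with the following property: for connected $V$, each section in $Q(V)$
equals $\chi_e(\xi,\tau)$ for a unique cell $e$ and a unique interior
morphism $(\xi,\tau)$. We say that the section \emph{belongs to} $e$.

A \emph{subcomplex} is a subpresheaf whose sections over connected
schemes are those belonging to some subfamily of the cells. A cell
complex is \emph{toric} if $X_e=S$ for all $e$.
\end{definition}

A hyperbolic scheme $X$ is a cell complex with the single cell
$(X,0,\emptyset)$. Morphisms between cell complexes are arbitrary
morphisms of presheaves.

\begin{lemma}\label{lem:cells}
\begin{enumerate}[(i)]
\item A cell complex is an $\Ao$-invariant Nisnevich sheaf.
\item Coproducts of cell complexes, increasing unions along inclusions
of subcomplexes, and products of a cell complex with a toric one are
cell complexes.
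\item Let $Q'\subseteq Q$ be a subcomplex, and let $Q'\to Q''$ be a
morphism to a cell complex. The pushout $Q\cup_{Q'}Q''$ of sheaves is a
cell complex, whose cells are those of $Q''$ and those of $Q$ not in
$Q'$. It is also a homotopy pushout.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Being interior is a condition on the generic point. Restriction
along an \'etale morphism of connected schemes therefore does not
change the cell to which a section belongs. Let $\{V_i\to V\}$ be a
Nisnevich covering, with $V$ and all $V_i$ connected, and consider a
compatible family of sections $\chi_{e_i}(\xi_i,\tau_i)$ in interior
form. Since $V_i\times_VV_j$ is non-empty, all $e_i$ coincide, and the
morphisms $(\xi_i,\tau_i)$ agree on the overlaps. They glue to a unique
morphism on $V$, which is interior. Thus $Q$ is a sheaf. It is
$\Ao$-invariant by Lemma~\ref{lem:hyperbolic}(ii).

(ii) For coproducts and unions, form the colimit of sets over each
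connected $V$. The result is a cell complex, hence a sheaf by (i), so
it is the colimit of sheaves. The product of cells $(X,n,Z)$ and
$(S,n',Z')$ is
\[
\bigl(X,\ n+n',\ (Z\times\Gm^{n'})\cup(\Gm^n\times Z')\bigr).
\]
As a connected $V$ is irreducible, a morphism to this cell is interior
exactly when both of its components are.

(iii) For connected $V$, the pushout of sets is
$(Q(V)\setminus Q'(V))\sqcup Q''(V)$. This is a cell complex with the
stated cells, hence a sheaf. It is a homotopy pushout because
$Q'\to Q$ is a monomorphism.
\end{proof}

\subsection{An Acyclic Interval}

Fix $a\in k\setminus\{0,1\}$. Point $\Gm$ by $1$, put $N=\Gm\wedge\Gm$,
and let $s:S^0\to N$ be the pointed morphism given by $(a,1-a)$. The
next lemma is the unstable Steinberg relation. We include the argument
of \cite{hoyois}, which modifies that of \cite{hk}.

\begin{lemma}\label{lem:steinberg}
The suspension $\Sigma s:S^1\to\Sigma N$ is null in the pointed
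$\Ao$-homotopy category.
\end{lemma}

\begin{proof}
Blow up $\mathbb{A}^2$ in $(1,0)$ and $(0,1)$, remove the strict
transforms of the two axes, and call the resulting smooth surface $Y$.
The complement of $\Gm^2$ in $Y$ is a disjoint union of two affine
lines $E_1$ and $E_2$. The strict transforms of the lines $x=1$ and
$y=1$ are affine lines $L_1,L_2\subseteq Y$ meeting in $(1,1)$. The
line $L_i$ meets $E_i$ transversally in one point and misses the other
exceptional line. The sheaf $L=L_1\vee L_2$ is $\Ao$-contractible, and
$L\cap\Gm^2=\Gm\vee\Gm$.

By homotopy purity \cite[Theorem 3.2.23]{mv}, the morphism
\[
L/(\Gm\vee\Gm)\longrightarrow Y/\Gm^2
\]
is identified with the wedge, over $i=1,2$, of the inclusions of a
fibre into the Thom space of the normal bundle of $E_i\cong\Ao$. So it
is an $\Ao$-weak equivalence. Its cofibre is also the cofibre of
$N\to Y/L$, and therefore $\Sigma N\to\Sigma(Y/L)$ is an $\Ao$-weak
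equivalence.

The strict transform of the line $x+y=1$ is an affine line in $Y$. It
contains $(a,1-a)$ and meets $E_1$, which in turn meets $L$. Thus the
composite $S^0\to N\to Y/L$ is null, and the lemma follows.
\end{proof}

\begin{definition}
Let $J$ be the union of the sheaves
\[
S^0=N^{\wedge0}\subseteq N\subseteq N^{\wedge2}\subseteq\cdots,
\]
where the inclusions are given by smashing on the right with $s$. We
write $j_0$ for the base point and $j_1$ for the other point of $S^0$.
\end{definition}

For connected $V$, the sections of $N^{\wedge n}$ other than the base
point are the $2n$-tuples of units on $V$ none of which is the constant
function $1$. Hence $J$ is a toric cell complex. Its cells are $j_0$,
$j_1$, and for each $n\geq1$ the cell $(S,2n,Z_n)$ with
\[
Z_n=\{t_1=1\}\cup\dots\cup\{t_{2n}=1\}\cup
\{(t_{2n-1},t_{2n})=(a,1-a)\}.
\]

\begin{proposition}\label{prop:interval}
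The morphism $J\to\ast$ is acyclic.
\end{proposition}

\begin{proof}
The suspension $\Sigma J$ is the homotopy colimit of the sequence
$\Sigma N^{\wedge n}$. By Lemma~\ref{lem:steinberg}, all transition
morphisms are null in the pointed $\Ao$-homotopy category. For a
pointed motivic space $B$, the pointed mapping space from $\Sigma J$ to
$B$ is therefore the homotopy limit of a tower of null-homotopic maps,
and so it is contractible. Thus $\Sigma J$ is $\Ao$-contractible, and
Lemma~\ref{lem:acyclic}(iii) applies.
\end{proof}

\section{First Step: An Acyclic Resolution}
\label{sec:one}

We now resolve a simplicial sheaf by a cell complex. Nothing of this
kind is possible in topology, where an acyclic map from a discrete
space is a weak equivalence.

\subsection{Simplices}

For a toric cell complex $Y$, define the cone
\[
C(Y)=(Y\times J)\cup_{Y\times\{j_0\}}\ast.
\]
By Lemma~\ref{lem:cells} this is a toric cell complex, and it contains
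$Y=Y\times\{j_1\}$ as a subcomplex. The morphism $C(Y)\to\ast$ is the
homotopy pushout of the acyclic morphism $Y\times J\to Y$ and two
identity morphisms. So it is acyclic by Lemma~\ref{lem:acyclic}(ii).

Let $\Delta_{\mathrm{inj}}$ be the category of the ordered sets
$[n]=\{0,\dots,n\}$ and injective monotone maps. We define a functor
$[n]\mapsto D^n$ from $\Delta_{\mathrm{inj}}$ to toric cell complexes
by induction. Given the $D^m$ for $m<n$, let $\partial D^n$ be their
colimit over the non-identity maps $[m]\to[n]$, and put
\[
D^n=C(\partial D^n).
\]
The coface morphisms are the composites
$D^m\to\partial D^n\subseteq D^n$. The sheaf $\partial D^n$ is built by
attaching, in order of dimension, one copy of $D^m$ along
$\partial D^m$ for each proper face of $[n]$. So it is a toric cell
complex, and the induction continues. By construction, $\partial D^n$
is a subcomplex of $D^n$, and $D^n\to\ast$ is acyclic.

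\subsection{The Resolution}

\begin{definition}
A morphism $p:Q\to B$ from a cell complex to a simplicial sheaf is
\emph{constant along tori} if for every cell $e$ the composite
$p\chi_e$ factors, up to homotopy, through the projection
$X_e\times\Gm^{n_e}\to X_e$.
\end{definition}

\begin{proposition}\label{prop:resolution}
For every simplicial sheaf $B$ there are a cell complex $Q^0$ and an
acyclic morphism $Q^0\to B$ which is constant along tori.
\end{proposition}

\begin{proof}
The resolution lemma \cite[Lemma 2.1.16]{mv} states the following: if
every object of the site is covered by objects from a given set, then
every simplicial sheaf is weakly equivalent to one whose terms are
coproducts of objects from that set. By
Lemma~\ref{lem:hyperbolic}(i), we may thus replace $B$ by a simplicial
sheaf $X_\bullet$ in which each $X_n$ is a coproduct of hyperbolic
schemes. Then $B$ is the homotopy colimit of the $X_n$, and this
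homotopy colimit can be computed over
$\Delta_{\mathrm{inj}}^{\mathrm{op}}$.

Define $Q^0$ as the coend
\[
Q^0=\int^{[n]\in\Delta_{\mathrm{inj}}}X_n\times D^n.
\]
It is the union of skeleta, the $n$-th of which is obtained from the
previous one by attaching $X_n\times D^n$ along the subcomplex
$X_n\times\partial D^n$. By Lemma~\ref{lem:cells}, $Q^0$ is a cell
complex. All attachments, including those which build the
$\partial D^n$, are homotopy pushouts. Hence $Q^0$ is also the homotopy
coend.

The morphisms $D^n\to\ast$ induce a morphism from $Q^0$ to the homotopy
coend of the $X_n\times\ast$, which is $B$. It is a homotopy colimit of
the acyclic projections $X_m\times D^n\to X_m$, so it is acyclic by
Lemma~\ref{lem:acyclic}(ii). Every $\chi_e$ factors through some
$X_n\times D^n$, and there the morphism to $B$ factors up to homotopy
through $X_n$. So it is constant along tori.
\end{proof}

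\section{Second Step: Rigidification}
\label{sec:two}

Fix a motivic space $B$ and a morphism $Q^0\to B$ as in
Proposition~\ref{prop:resolution}. We enlarge $Q^0$ so that the
hypothesis of Proposition~\ref{prop:criterion} holds. A section
$\chi_e(\xi,\tau)$ carries three pieces of information. Its cell $e$
and its torus coordinate $\tau$ will be detected by marking rational
points of the torus. The coordinate $\xi$ requires more care, because
a fibre $Q_b$ may have no sections lying over closed points of $X_e$.
It will be detected by marking the graphs of the functions $\varphi_i$.

\subsection{Marks and Whiskers}

\begin{definition}
A \emph{mark} on a cell $e$ of a cell complex $Q$ is a $k$-morphism
$g:X_e\to\mathbb{G}_{m,k}^{n_e}\setminus Z_e$. A section of $Q$ over a
connected scheme \emph{lies on} $g$ if it has the form
$\chi_e(\xi,g\xi)$. Marks on different cells are regarded as different.

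To \emph{attach a whisker} at $g$ means to glue $X_e\times J$ to $Q$
along the morphism
\[
X_e\times\{j_0\}\longrightarrow Q,\qquad \xi\mapsto\chi_e(\xi,g\xi).
\]
A whisker contributes countably many new cells. The cell
$\ell=(X_e,2,Z_1)$ among them is called its \emph{leading cell}.
\end{definition}

From the definition of $J$ we get
\begin{equation}\label{eq:base}
\chi_\ell(\xi,1,t_2)=\chi_e(\xi,g\xi)\qquad\text{for all }\xi,t_2.
\end{equation}

Choose distinct elements $c_1,c_2,\ldots$ of
$k\setminus\{0,1,1-a\}$. Each cell $e$ which occurs below is given the
following set of marks, and no other marks will be considered.
\begin{enumerate}[(M1)]
\item If $e$ is not a leading cell, its marks are the constant
morphisms with values in the $k$-points of $\Gm^{n_e}\setminus Z_e$.
\item If $e$ is a leading cell and $X_e$ has coordinates
$\varphi_1,\dots,\varphi_r$, its marks are the \emph{graph marks}
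$g_i=(\varphi_i,c_i)$ for $1\leq i\leq r$, and the constant morphisms
with values in the $k$-points of $\Gm^2\setminus Z_1$ whose second
coordinate is not among $c_1,\dots,c_r$.
\end{enumerate}
The graph marks avoid $Z_1$, since $\varphi_i$ omits the value $1$ and
$c_i\neq1,1-a$. Note two properties of these choices: a section lies on
at most one mark, and the constant marks of any cell are Zariski dense
in its torus, because $k$ is infinite.

Choose an infinite cardinal $\mu$ which bounds
\begin{itemize}
\item the number of cells of $Q^0$,
\item the cardinality of every set of morphisms in $\sms$, and
\item for every $V\in\sms$ and every morphism $V\to B\times B$, the
number of sections of the morphism of sheaves
$\pi_0(V\times_{B\times B}B)\to V$.
\end{itemize}
This is possible since $\sms$ is essentially small.

We construct cell complexes $Q^0\subseteq Q^1\subseteq\cdots$ as
follows, with $Q^{-1}=\emptyset$. Suppose that $Q^n$ is given. For each
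mark $g$ on a cell of $Q^n$ which is not in $Q^{n-1}$, choose a
cardinal $\kappa_g>\mu$. We require these cardinals to be different
from each other and from all those chosen earlier. Let $Q^{n+1}$ be
obtained from $Q^n$ by attaching $\kappa_g$ whiskers at each such $g$.
Finally, put
\[
Q=\bigcup_nQ^n.
\]
In $Q$, every mark on every cell carries exactly $\kappa_g$ whiskers.
The projections $X_e\times J\to X_e$ define retractions
$Q^{n+1}\to Q^n$, hence a retraction $Q\to Q^0$. Let $p:Q\to B$ be its
composite with $Q^0\to B$.

\begin{lemma}\label{lem:Q}
The presheaf $Q$ is an $\Ao$-invariant sheaf of sets. The morphism $p$
is acyclic and constant along tori.
\end{lemma}

\begin{proof}
The first assertion is Lemma~\ref{lem:cells}. The retraction
$Q^{n+1}\to Q^n$ is a homotopy pushout of identity morphisms and of a
coproduct of projections $X_e\times J\to X_e$. It is acyclic by
Proposition~\ref{prop:interval} and Lemma~\ref{lem:acyclic}. Therefore
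all $Q^n\to Q^0$ are acyclic, and so is their homotopy colimit
$Q\to Q^0$. Thus $p$ is acyclic. On a whisker $X_e\times J$ the
morphism $p$ factors through $X_e$, so it is constant along tori.
\end{proof}

\subsection{Counting Curves}

Let $U\in\sms$ and $b:U\to B$. We study the sheaf $\pi_0Q_b$ and its
morphism $q$ to $Q$. From now on $V$ is a connected object of $\sms$,
and $t$ denotes the projection $V\times\Gm^n\to\Gm^n$. We will use that
$\pi_0$ commutes with base change along morphisms of sheaves of sets.

\begin{lemma}\label{lem:lift}
\begin{enumerate}[(i)]
\item A section of $Q$ over $V$ has at most $\mu$ preimages in
$(\pi_0Q_b)(V)$.
\item Let $x\in(\pi_0Q_b)(V)$, and suppose that $q(x)=\chi_e(\xi,\tau)$
for some morphism $(\xi,\tau)$, interior or not. Then there is a section
$\tilde x$ of $\pi_0Q_b$ over $V\times\Gm^{n_e}$ which satisfies
$q(\tilde x)=\chi_e(\xi,t)$ and restricts to $x$ along the graph of
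$\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A preimage of $y\in Q(V)$ consists of a morphism $u:V\to U$ and a
section of $\pi_0(V\times_{B\times B}B)\to V$, formed with respect to
$(py,bu)$. There are at most $\mu$ choices for each.

(ii) Since $p$ is constant along tori, there is an equivalence
\[
Q_b\times_Q(X_e\times\Gm^{n_e})\simeq(X_e\times_BU)\times\Gm^{n_e}
\]
over $X_e\times\Gm^{n_e}$. Passing to $\pi_0$, we obtain an isomorphism
\[
\pi_0Q_b\times_Q(X_e\times\Gm^{n_e})\cong
\pi_0(X_e\times_BU)\times\Gm^{n_e}.
\]
It takes the section $(x,(\xi,\tau))$ to a section of the form
$(w,\tau)$. Let $\tilde x$ be the image of $(w,t)$ in $\pi_0Q_b$.
\end{proof}

\begin{definition}
For $x\in(\pi_0Q_b)(V)$, let $\nu(x)$ be the cardinality of the set of
sections in $(\pi_0Q_b)(V\times\Gm)$ which restrict to $x$ on
$V\times\{1\}$.
\end{definition}

The cardinal $\nu(x)$ depends only on the sheaf $\pi_0Q_b$ and the
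section $x$. It makes no reference to the morphism $q$.

\begin{proposition}\label{prop:count}
If $q(x)$ lies on a mark $g$, then $\nu(x)=\kappa_g$. If $q(x)$ lies on
no mark, then $\nu(x)\leq\mu$.
\end{proposition}

\begin{proof}
We begin with the upper bounds. Let $x'$ be a section over
$V\times\Gm$ which restricts to $x$, and let $e'$ be the cell to which
$q(x')$ belongs. For fixed $e'$ there are at most $\mu$ possibilities
for $q(x')$, and hence for $x'$ by Lemma~\ref{lem:lift}(i). So we have
to count the cells $e'$ which can occur.

At most $\mu$ cells lie in $Q^0$. Suppose instead that $e'$ is one of
the new cells of a whisker $X\times J$. Then $q(x)$ is the image of a
section of $X\times J$ over $V$. If the $J$-component of this section
is not $j_0$, then $q(x)$ belongs to a new cell of that whisker. This
happens for at most one whisker. Otherwise $q(x)$ lies on the mark at
which the whisker is attached, and there is at most one such mark.
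Since each whisker has countably many cells, we find $\nu(x)\leq\mu$ if
$q(x)$ lies on no mark, and $\nu(x)\leq\kappa_g$ if it lies on $g$.

For the lower bound, let $q(x)=\chi_e(\xi,g\xi)$, and let $\ell$ be the
leading cell of one of the whiskers at $g$. By \eqref{eq:base} we have
$q(x)=\chi_\ell(\xi,1,c_1)$. Apply Lemma~\ref{lem:lift}(ii) and restrict
the resulting section to $t_2=c_1$. This gives a section $x'$ over
$V\times\Gm$ which restricts to $x$ and satisfies
$q(x')=\chi_\ell(\xi,t_1,c_1)$. The morphism $(\xi,t_1,c_1)$ is
interior, so $q(x')$ belongs to $\ell$. Different whiskers therefore
give different sections, and $\nu(x)\geq\kappa_g$.
\end{proof}

\subsection{The Realization Theorem}
\label{sec:proof}

\begin{theorem}\label{thm:rigid}
Let $b,b':U\to B$. Every isomorphism of sheaves
$\alpha:\pi_0Q_b\to\pi_0Q_{b'}$ satisfies $q\alpha=q$.
\end{theorem}

\begin{proof}
We have $\nu(\alpha x)=\nu(x)$ for every section $x$ over a connected
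scheme. The cardinals $\kappa_g$ are distinct and greater than $\mu$,
so Proposition~\ref{prop:count} yields:
\begin{equation}\label{eq:marks}
\text{if $q(x)$ lies on a mark $g$, then $q(\alpha x)$ lies on $g$.}
\end{equation}

(i) We first show that $\alpha$ preserves cells and torus coordinates.
More precisely, let $\tilde x$ be a section over $V\times\Gm^{n_e}$
with $q(\tilde x)=\chi_e(\xi,t)$ for some $\xi:V\to X_e$. We claim that
\[
q(\alpha\tilde x)=\chi_e(\xi',t)\qquad\text{for some }\xi':V\to X_e.
\]
Write $q(\alpha\tilde x)=\chi_{e'}(\xi',\tau')$ with $(\xi',\tau')$
interior. By Lemma~\ref{lem:hyperbolic}(ii), $\xi'$ factors through
$V$. The preimage of $Z_{e'}$ under $\tau'$ is a proper closed subset
of $V\times\Gm^{n_e}$. Hence the $k$-points $\tau_0$ with
$\tau'(V\times\{\tau_0\})\subseteq Z_{e'}$ are not Zariski dense. Let
$A$ be the set of those constant marks of $e$ which are not among these
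points. Then $A$ is Zariski dense.

For $\tau_0\in A$, the restriction of $(\xi',\tau')$ to
$V\times\{\tau_0\}$ is interior. So the restriction of
$q(\alpha\tilde x)$ to $V\times\{\tau_0\}$ belongs to $e'$. On the
other hand it lies on the mark $\tau_0$ of $e$, by \eqref{eq:marks}.
The uniqueness in Definition~\ref{def:cell} shows that $e'=e$ and that
$\tau'$ is equal to $\tau_0$ on $V\times\{\tau_0\}$. Thus $\tau'$ and
$t$ agree on a dense subset of the integral scheme
$V\times\Gm^{n_e}$. Since the torus is separated, $\tau'=t$.

(ii) We show next that $\xi'=\xi$ in the situation of (i). Choose a
constant mark $\tau_0$ of $e$, and let $x_0$ be the restriction of
$\tilde x$ to $V\times\{\tau_0\}$. Then
\[
q(x_0)=\chi_e(\xi,\tau_0),\qquad q(\alpha x_0)=\chi_e(\xi',\tau_0).
\]
Let $\ell$ be the leading cell of a whisker at $\tau_0$. By
\eqref{eq:base}, $q(x_0)=\chi_\ell(\xi,1,1)$. Lemma~\ref{lem:lift}(ii)
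provides a section $y$ over $V\times\Gm^2$ which restricts to $x_0$ on
$V\times\{(1,1)\}$ and satisfies $q(y)=\chi_\ell(\xi,t)$. Applying (i)
to $y$, we get $q(\alpha y)=\chi_\ell(\xi'',t)$ for some
$\xi'':V\to X_e$. Restriction to $V\times\{(1,1)\}$ gives
$\chi_e(\xi'',\tau_0)=\chi_e(\xi',\tau_0)$. Both sides are in interior
form, so $\xi''=\xi'$.

Now let $g_i=(\varphi_i,c_i)$ be a graph mark of $\ell$, and let $y_i$
be the restriction of $y$ along the graph of $g_i\xi:V\to\Gm^2$. Then
$q(y_i)=\chi_\ell(\xi,g_i\xi)$ lies on $g_i$. By \eqref{eq:marks}, so
does
\[
q(\alpha y_i)=\chi_\ell(\xi',g_i\xi).
\]
This expression is in interior form, and we conclude that
$g_i\xi'=g_i\xi$. Hence $\varphi_i\xi'=\varphi_i\xi$ for all $i$. As
the coordinates define an immersion over $S$, it follows that
$\xi'=\xi$.

(iii) Finally, let $x$ be any section of $\pi_0Q_b$ over a connected
scheme $V$, and write $q(x)=\chi_e(\xi,\tau)$. Choose $\tilde x$ as in
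Lemma~\ref{lem:lift}(ii). By (i) and (ii) we have
$q(\alpha\tilde x)=q(\tilde x)$. Restriction along the graph of $\tau$
gives $q(\alpha x)=q(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:Q}, $Q$ is an $\Ao$-invariant sheaf of sets and $p$
is acyclic. By Theorem~\ref{thm:rigid} and
Proposition~\ref{prop:criterion}, $p$ is universal. This proves (i).

For (ii), the homotopy fibre $F$ is a homotopy limit of motivic spaces,
hence a motivic space. The morphism $F\to\ast$ is a base change of $p$,
so the suspension of $F$ is $\Ao$-contractible by
Lemma~\ref{lem:acyclic}. Lemma~\ref{lem:connected} gives
$B\simeq B\haut(F)$. As $B$ is $\Ao$-local, $[X,B]_{\Ao}$ is the set of
morphisms from $X$ to $B\haut(F)$ in the homotopy category of
simplicial sheaves. By \cite[Theorem 1(ii)]{wendt}, this set is in
natural bijection with the set of equivalence classes of locally
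trivial morphisms over $X$ with fibre $F$.
\end{proof}

\subsection{Examples}
\label{sec:examples}

In the following, $S=\operatorname{Spec}k$. We write $\mathcal{H}(X,F)$
for the set of equivalence classes of locally trivial morphisms over
$X$ with fibre $F$.

\begin{example}
The $\Ao$-localization of any pointed $\Ao$-connected smooth variety
has the form $B\haut(F)$. This applies to projective spaces, to
Grassmannians and to $\mathbb{A}^n\setminus\{0\}$ for $n\geq2$. For
instance, there is a motivic space $F$ with
$\mathcal{H}(X,F)\cong[X,\mathbb{P}^1]_{\Ao}$ for all $X$.
\end{example}

\begin{example}
For $n\geq1$, the Eilenberg--Mac Lane space $K(\mathbf{K}^M_n,n)$ of
the Milnor K-theory sheaf is an $\Ao$-connected motivic space,
cf.\ \cite{morel}. By Bloch's formula it represents the Chow group
$CH^n$. Hence there is a motivic space $F_n$ with
\[
\mathcal{H}(X,F_n)\cong CH^n(X)
\]
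naturally in the smooth scheme $X$.
\end{example}

\begin{example}
Let $G$ be a strongly $\Ao$-invariant sheaf of groups, which means that
$BG$ is a motivic space. For $B=BG$ the fibre $F$ is a $G$-torsor over
$Q$, so it is a sheaf of sets. Thus every strongly $\Ao$-invariant
sheaf of groups is the full automorphism sheaf of an $\Ao$-invariant
sheaf of sets.
\end{example}

\end{document}
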